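# NONVACUUM PSEUDOPARTICLES AND LARGE ORDERS OF PERTURBATION THEORY FOR ALL LEVELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The asymptotic form of the $k$th perturbation coefficient of the $n$th level is derived, uniformly for all $n\geq0$, for the double well and for the quartic oscillator in any dimension. For $n$ of order $k$ it is determined by a nonvacuum instanton, and beyond $n\approx k\ln k/4\pi^2$ by the sphaleron. The derivation rests on a form of the Bogomolny–Fateyev relation which is proved from the ground state through the top of the barrier.

## 1. Introduction

Tunneling shows itself both in the splitting of levels and in the divergence of perturbation theory. Bogomolny and Fateyev [1] connected the two by observing that the discontinuity of the perturbative ground state energy is proportional to the square of the splitting. Liang and Müller-Kirsten [2] extended this relation to excited states by a one-loop calculation around nonvacuum (periodic) instantons. They proposed inserting it into a moment integral to obtain the coefficients of large order $k$.

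For a fixed level $n$ these questions are now well understood. The large-order formula of Bender and Wu [3] has been proved [4], and its corrections follow from exact quantisation conditions [5,6], recently matched in detail to the path integral [7]. The semiclassical spectrum near a barrier top is also known [8]. Sphalerons were linked to large orders by Rubakov and Shvedov [9], and Hampton, Lee and Lee [10] have observed numerically a change from bounce to sphaleron dominance in the series for the thermal free energy. However, the large-order formulas for individual levels keep $n$ fixed, and we shall see that they fail already for $n\sim\sqrt k$. We know of no earlier formula which is uniform in $n$.

Our main result is such a formula, Eq. (27), valid as $k\to\infty$ with no restriction on $n$. The quadratic relation of Ref. [2] does not suffice to derive it, because that relation breaks down at the sphaleron energy, which dominates the moment integral for high levels. We therefore first prove the relation (26) which replaces it. Sections 2 to 4 supply the classical actions, the moment integral and the quantisation conditions. Section 5 derives (26), and Section 6 derives (27) and its limiting cases.

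## 2. Nonvacuum pseudoparticles and their actions

We write the double-well Hamiltonian as

$$H=-\frac{\hbar^2}{2}\frac{d^2}{dx^2}+\frac12(x^2-1)^2 .\tag{1}$$

The coupling $\lambda^2$ of Ref. [2] is our $\hbar$, and the energy used there is $\epsilon=E/\hbar$. The sphaleron has $E=\frac12$. We put $\Delta=\frac12-E$ and $Q_0=(x^2-1)^2-2E$.

For $0<E<\frac12$ the turning points are $x_\pm^2=1\pm\sqrt{2E}$. The action variable in one well and the reduced action of the nonvacuum instanton are elliptic integrals, with the hypergeometric forms

$$\begin{aligned}I(E)&=\frac1\pi\int_{x_-}^{x_+}\sqrt{-Q_0}\,dx=\frac E2\,F(\tfrac14,\tfrac34;2;2E),\\ W(E)&=\int_{-x_-}^{x_-}\sqrt{Q_0}\,dx=\frac{\pi\Delta}{\sqrt2}\,F(\tfrac14,\tfrac34;2;2\Delta).\end{aligned}\tag{2}$$

The classical period is $T=2\pi I'$. We have $W(0)=\frac43$ and $I_s\equiv I(\frac12)=2\sqrt2/(3\pi)$. Both functions solve $8E(1-2E)f''=3f$. Hence $p=II'$ increases from $0$ to $\infty$ on $(0,\frac12)$, and

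$$WI'-IW'=\tfrac23 .\tag{3}$$

For $\frac12<E\le1$ we continue $W$ analytically, so that $W<0$. There we let $I$ be the real part of its continuation, which is half the action variable of the orbit over the barrier and is increasing. The expansions of (2) at $E=0$ and $E=\frac12$ are

$$\frac WI=\frac4{3I}+\ln\frac I{16}-1+\frac{17}{16}I+O(I^2),\tag{4}$$

$$\frac I{I_s}=1-\frac{3\Delta}8\Big(\ln\frac{32}{|\Delta|}+1\Big)+O(\Delta^2\ln|\Delta|),\qquad T=\frac1{\sqrt2}\ln\frac{32}{|\Delta|}+o(1).\tag{5}$$

## 3. Metastable levels and the moment integral

We fix $j\in\{-\frac12,0,\frac12,1,\dots\}$ and consider, in $L^2((0,\infty),t^jdt)$ and with $v$ regular at $t=0$,

$$-tv''-(1+j)v'+(t+\beta t^2)v=\epsilon v .\tag{6}$$

With $t=r^2/2$ this is the oscillator $-\frac12\nabla^2+\frac12r^2+\frac14\beta r^4$ in $d$ dimensions with angular momentum $l$, where $j=l+d/2-1$. For $\beta<0$ the cases $j=\mp\frac12$ describe the even and odd states of the inverted double well. We define the perturbation coefficients by

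$$\epsilon_n\sim2\nu+\sum_{k\ge1}a_k(n)\hbar^k,\qquad \hbar=-2\beta,\qquad \nu=n+\frac{1+j}2 .\tag{7}$$

Thus $a_1=-(12\nu^2+1-j^2)/16$. For $j=0$, (7) is also the series for the levels $E/\hbar$ of the double well [11]. Constants $c,C>0$ below may depend on $j$, but never on $n$, $k$ or $\hbar$.

We use the following facts [12]. In the cut plane $\Omega=\{\beta\ne0:|\theta|<\pi\}$, where $\theta=\arg\beta$, (6) defines an analytic family with compact resolvent. For $\beta>0$ the eigenvalues are simple, and each is $O(\beta^{1/3})$ as $\beta\to\infty$. Each continues analytically to small $|\beta|$, where (7) holds uniformly in $|\theta|<\pi$ and has $\epsilon_n$ as its Borel sum.

We need analyticity in all of $\Omega$. In one dimension this is due to Loeffel and Martin [13]. We prove it for every $j$ by combining their idea of counting zeros with potential theory.

An eigenfunction is entire and decays along $t=re^{-i\varphi}$ when $|3\varphi-\theta|<\pi$. Setting $w(r)=v(re^{-i\varphi})$ we obtain

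$$\begin{gathered}r^{1+j}\,{\rm Im}(\bar ww')=\int_0^rs^jP(s)|w|^2ds,\\ P(s)=|\beta|s^2\sin(\theta-3\varphi)-s\sin2\varphi-{\rm Im}(\epsilon e^{-i\varphi}).\end{gathered}\tag{8}$$

The integral vanishes at $r=\infty$. If $P$ is strictly monotone, the integral is therefore nonzero for $0<r<\infty$, and $v$ has no zero on the ray. This is the case for the two rays $\varphi=(\theta\pm\pi)/6$.

Between these rays $v$ has no zeros at large $|t|$, locally uniformly in $(\beta,\epsilon)$, by its asymptotic form. The number of zeros between them is thus a finite, locally constant label of the eigenvalue. For $\theta=0$, (8) excludes all rays with $0<|\varphi|\le\pi/6$. By Sturm's theorem the $n$th eigenvalue is then the only one with label $n$.

Taking the expectation value of (6) gives

$${\rm Re}(e^{-i\theta/2}\epsilon)\ge(1+j)\cos(\theta/2),$$

and shows that ${\rm Im}\,\epsilon$ has the sign of ${\rm Im}\,\beta$. The eigenvalues therefore avoid the negative axis and are locally bounded away from zero.

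Let $u(\beta)$ be the maximum of $-\ln|\epsilon\epsilon'|$ over pairs of eigenvalues with label $n$, counted with multiplicity, with $u=-\infty$ if there is no pair. This function is upper semicontinuous. Near a point where it is finite, it is the logarithm of the largest modulus of a root of a monic polynomial with analytic coefficients. Hence $u$ is subharmonic or identically $-\infty$ [14]. It equals $-\infty$ on the positive axis, which is not a polar set, so $u\equiv-\infty$.

There is thus at most one eigenvalue $\epsilon_n$ with label $n$. It is analytic on the open set where it exists, and it tends to infinity at any boundary point of that set in $\Omega$. The function $\epsilon_n^{-1/2}$, extended by zero, is then analytic in $\Omega$ by Radó's theorem [14]. Its real part is nonnegative, so by the minimum principle it has no zeros. Hence $\epsilon_n$ exists and is analytic throughout $\Omega$.

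Since $\epsilon_n$ preserves the upper half-plane, it has the Herglotz representation $\epsilon_n=2\nu+\int_0^\infty 2\beta(2\beta+h)^{-1}dm_n(h)$ with a positive measure $m_n$. Expanding as $\beta\to0^+$ we obtain

$$a_k(n)=-\int_0^\infty\hbar^{-k}dm_n(\hbar),\qquad dm_n=\frac{{\rm Im}\,\epsilon_n}{\pi}\frac{d\hbar}{\hbar}.\tag{9}$$

From now on ${\rm Im}\,\epsilon_n$ means the value at $\beta=-\hbar/2+i0$. The second formula holds on every interval to which $\epsilon_n$ extends continuously.

## 4. Quantisation conditions and tunneling

The widths and the splittings can both be obtained from the equation

$$\hbar^2\psi''=Q\psi,\qquad Q=Q_0+2j\hbar x,\tag{10}$$

by means of Wronskian identities of the kind used by Sibuya and Voros [15]. Put $\phi=x^3/3-x$. For each integer $m$ there is a unique solution which decays along $\arg x=m\pi/3$ as

$$y_m\sim x^{-1-(-1)^mj}\exp[-(-1)^m\phi/\hbar].\tag{11}$$

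This form holds for $|\arg x-m\pi/3|<\pi/2$. The solution is entire in $E$ and analytic in $\hbar$ near the positive axis [15].

Let $[a,b]=\frac\hbar2(y_ay_b'-y_a'y_b)$, so that $[m,m+1]=(-1)^m$, and define

$$D=e^{i\pi j}[-1,2],\qquad\sigma_j=-i[-1,1].\tag{12}$$

For real $E$ and $\hbar$ we have $\overline{[a,b]}=[-a,-b]$, so $\sigma_j$ is real. The symmetry $(x,j)\to(-x,-j)$ gives $[-2,2]=i\sigma_{-j}$. Applying the identity $[a,b][c,d]-[a,c][b,d]+[a,d][b,c]=0$ to $(-1,0,1,2)$ and to $(-2,-1,1,2)$ we find

$$i\sigma_j[0,2]=1+e^{-i\pi j}D,\qquad |D|^2=1+\sigma_j\sigma_{-j},\tag{13}$$

the second for real $E$ and $\hbar$.

Now let $v$ be an eigenfunction of (6) with $\beta$ slightly above the negative axis. The Laplace transform $f(x)=\int e^{-xt}t^jv\,dt$ along $\arg t=-\pi/3$ (cf. Ref. [11]) is entire, not identically zero, and bounded for $0\le\arg x\le2\pi/3$. Integration by parts gives

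$$-\tfrac12\hbar^2f''+\hbar(x^2-1)f'+(1+j)\hbar xf=\hbar\epsilon_nf .$$

Thus $e^{-\phi/\hbar}f$ solves (10) with $E=\hbar\epsilon_n$ and decays along both $\arg x=0$ and $\arg x=2\pi/3$. Hence $[0,2]=0$, and

$$D(\hbar\epsilon_n)=e^{2\pi i\nu}.\tag{14}$$

For $j=0$, real $E$ is an eigenvalue of (1) when $[0,3]=0$. Here $y_3(x)=-y_0(-x)$, and the identity for $(0,1,2,3)$ reads $[0,3]=1-|[0,2]|^2$. An even or odd eigenfunction has $y_3=\mp y_0$, so that $[0,2]=\pm1$. Conversely, $[0,2]=\pm1$ implies $[0,3]=0$. Where $\sigma_0\neq0$ the even and odd levels are therefore exactly the real solutions of

$$D=-1\pm i\sigma_0 .\tag{15}$$

To evaluate $D$ and $\sigma_j$ for $\hbar>0$ we use Olver's error bound [16]. On a contour $x(r)$ put $q=Q\,(dx/dr)^2$ and suppose that ${\rm Re}\sqrt q>0$. The solution decaying at either end is then a multiple of $Q^{-1/4}\exp(\mp\hbar^{-1}\int\sqrt q\,dr)$, with relative error $O(\hbar{\cal V})$ in it and in its derivative. Here $\hbar{\cal V}$ is assumed bounded, and

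$${\cal V}=\int\big(|Q'|^2|Q|^{-5/2}+|Q''||Q|^{-3/2}\big)|dx|$$

is taken from that end. Below, $M$ is a large constant.

*The function $D$.* On $x=e^{2\pi i/3}r$ we have

$$q=r^4+2e^{-i\pi/3}r^2+2e^{-2\pi i/3}\Delta+2j\hbar r .$$

Let $M\hbar\le|\Delta|\le1$ and $-\pi/4\le\arg\Delta\le5\pi/4$. The first three terms lie in a sector of opening at most $11\pi/12$, and the last is relatively small. Hence ${\rm Re}\sqrt q>0$, $|q|\ge c(r^4+r^2+|\Delta|)$ and ${\cal V}=O(1/|\Delta|)$.

In $\hbar^{-1}\int_{-R}^R\sqrt q\,dr$ the term linear in $j$ vanishes by oddness, and the higher terms in $j$ are $O(\hbar/|\Delta|)$. The powers of $x$ in (11) contribute $e^{-i\pi j}$ to $[-1,2]$. What remains is $e^{A/\hbar}$ with $A=\int(\sqrt{Q_0}-x^2+1)\,dx$.

For $0<E<\frac12$ we close the contour around $[x_-,x_+]$ and obtain $A=2\pi iI$. The sign is fixed by $A'(0)=-e^{-2\pi i/3}\int dr/(r^2+e^{-i\pi/3})=i\pi$. Thus, with $\tilde I$ the analytic continuation of $I$ from $\Delta>0$,

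$$D=e^{2\pi i\tilde I/\hbar}\,[1+O(\hbar/|\Delta|)].\tag{16}$$

*The function $\sigma_j$.* On $x=\sqrt{1+ir}$ we have

$$q=\frac{r^2+2E-2j\hbar x}{4(1+ir)} .$$

For $M\hbar\le E\le1$ we again have ${\rm Re}\sqrt q>0$, and ${\cal V}=O(1/E)$. The term of $\hbar^{-1}\int_{-R}^R\sqrt q\,dr$ linear in $j$ is $-j\ln(2R/\sqrt{2E})$ for $R\to\infty$, and the higher terms in $j$ are $O(\hbar/E)$. The powers of $x$ in (11) contribute $iR^j$ to $[-1,1]$.

What remains is $e^{B/\hbar}$, where $B$ is analytic for $E>0$, $B(0)=2\phi(1)=-\frac43$, and

$$B'=\int_{-\infty}^{\infty}\frac{dr}{2\sqrt{1+ir}\sqrt{r^2+2E}}=-W'.$$

The last equality follows on closing the contour around $[i\sqrt{2E},i]$. Hence

$$\sigma_j=(E/2)^{j/2}e^{-W/\hbar}\,[1+O(\hbar/E)].\tag{17}$$

*Coalescing turning points.* It remains to treat $D$ for bounded complex $\eta=\Delta/(\sqrt2\hbar)$, and $\sigma_j$ for bounded $z=E/2\hbar$. Let $q_*$ be $q$ at $j=0$ and at $E=\frac12$ or $E=0$ respectively. Then $q_*=\kappa^2r^2+O(r^3)$ and $q(0)=2\kappa\hbar\zeta$, where

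$$(\kappa,\zeta)=(\sqrt2e^{-i\pi/6},-i\eta)\quad\text{or}\quad(\tfrac12,\;z-\tfrac j2).$$

For $|r|\ge M\sqrt\hbar$ Olver's bound gives an error $O(M^{-2})$. To the same accuracy we may replace $\sqrt q$ in the exponent by $\sqrt{q_*}+(q-q_*)/(2\sqrt{q_*})$. The integral of the second term over $r_0<|r|<R$, divided by $\hbar$, is respectively

$$2\zeta\ln\frac{2\kappa}{r_0}+o(1)\quad\text{or}\quad z\ln\frac{16}{r_0^2}-j\ln\frac R{r_0}+o(1)\qquad(r_0\to0,\ R\to\infty).$$

In the variable $\xi=r\sqrt{2\kappa/\hbar}$, (10) tends on compact sets to Weber's equation $w''=(\xi^2/4+\zeta)w$. After division by the constants just found, the two decaying solutions have bounded data at $|r|=M\sqrt\hbar$, so subsequences converge. Every limit obeys the above estimate for all large $M$, which identifies the limits as the parabolic cylinder functions $U(\zeta,\pm\xi)$, where $U\sim\xi^{-\zeta-1/2}e^{-\xi^2/4}$. Their Wronskian is $\sqrt{2\pi}/\Gamma(\frac12+\zeta)$. Therefore, uniformly for bounded $\eta$ and $z$,

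$$D=\sqrt{2\pi}\,e^{2\pi iI_s/\hbar-\pi\eta/2}\Big(\frac{16\sqrt2}\hbar\Big)^{-i\eta}\Big[\frac1{\Gamma(\frac12-i\eta)}+o(1)\Big],\tag{18}$$

$$\sigma_j=\sqrt{2\pi}\,\hbar^{j/2}\Big(\frac{16}\hbar\Big)^ze^{-4/(3\hbar)}\Big[\frac1{\Gamma(z+\frac{1-j}2)}+o(1)\Big].\tag{19}$$

Combining (4), (17) and (19) we obtain, uniformly for $z\ge\frac{1+j}2-\frac18$ and $E\le1$,

$$\sigma_j\sigma_{-j}=[1+o(1)]\,G(z)e^{-2W/\hbar},\qquad G(z)=\frac{2\pi z^{2z}e^{-2z}}{\Gamma(z+\frac{1+j}2)\Gamma(z+\frac{1-j}2)} .\tag{20}$$

By Stirling's formula $G(z)\to1$ as $z\to\infty$.

## 5. The Bogomolny–Fateyev relation up to the sphaleron

In this section $o(1)$ refers to the limit $\hbar\to0$, $\gamma\to0$, and is uniform over energies $0\le E\le\frac12+\gamma$. Put $\rho=|\Delta|+\hbar$. We cut off the divergence of the period by setting $T_\hbar=T$ for $|\Delta|\ge\hbar$ and $T_\hbar=2^{-1/2}\ln(1/\hbar)$ otherwise. Then $T_\hbar$ is comparable to $\ln(2/\rho)$, so that $\hbar/(\rho T_\hbar)=o(1)$.

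By (16) and (18), $D$ has no zeros in the discs $|E'-E|\le2c\rho$ for some small $c$. On their union we write $D=e^{2\pi iN}$ with $N(0)=O(\hbar)$. Following the logarithm along the real axis and using (5) gives

$${\rm Re}\,N(E)-\frac{I(E)}\hbar=\begin{cases}O(\hbar/\rho),&E\le\frac12,\\O(1),&E>\frac12 .\end{cases}\tag{21}$$

We differentiate (16) and (18) by Cauchy's estimate. In the range of (16), $\hbar N'=\tilde I'+O(\hbar^2/\rho^2)$, where $\tilde I''=O(1/\rho)$ and, above the barrier, $\tilde I'=I'+O(1)$. In the range of (18), $2\pi\hbar N'=2^{-1/2}\ln(1/\hbar)+O(1)$. Hence

$$\hbar N'(E')=\frac{T_\hbar(E)}{2\pi}\Big[1+o(1)+O\Big(\frac{|E'-E|}\rho\Big)\Big],\qquad|E'-E|\le c\rho .\tag{22}$$

For small $c$, $N$ is thus one-to-one on each disc, and ${\rm Re}\,N$ increases along the real axis.

Define $E_n$ by $I(E_n)=\hbar\nu$, suppose $E_n\le\frac12+\gamma$, and put $T_n=T_\hbar(E_n)$. Let $E^*$ be the real solution of ${\rm Re}\,N=\nu$. By (21) and (22), $E^*-E_n$ is $O(\hbar^2/\rho T_n)$ if $E_n\le\frac12$, and $O(\hbar/T_n)$ otherwise. Since $W'=O(\ln(2/E))$ and $E_n\ge c\hbar$, it follows that $W(E^*)-W(E_n)=o(\hbar)$.

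Also $G(E^*/2\hbar)/G(\nu)\to1$. For bounded $\nu$ this holds because $E^*/2\hbar-\nu\to0$, and for large $\nu$ because both factors tend to 1. Thus (20) gives

$$\sigma_j\sigma_{-j}(E^*)=[1+o(1)]\,\Xi,\qquad\Xi=G(\nu)e^{-2W(E_n)/\hbar}.\tag{23}$$

*The imaginary part.* By (13) we have exactly $N(E^*)=\nu-i\ell/4\pi$, with $\ell=\ln(1+\sigma_j\sigma_{-j})$. Below the top $\ell=O(1)$, while above it $\ell=O(\rho/\hbar)$ and $T_n\to\infty$. In both cases $\hbar\ell/T_n=o(\rho)$. By (22) the equation $N=\nu$ has a unique, simple root in the disc around $E^*$, namely

$${\cal E}=E^*+\frac{i\hbar\ell}{2T_n}[1+o(1)].$$

We must still show that this root belongs to the level $n$. Being simple, it continues analytically in $\hbar$ along the whole interval considered. For fixed $n$ and very small $\hbar$, (16) shows that ${\cal E}/\hbar$ is the only solution of (14) within unit distance of $2\nu$. By Rouché's theorem the same is true at neighbouring complex $\hbar$. Since $\epsilon_n\to2\nu$, the functions $\epsilon_n$ and ${\cal E}/\hbar$ agree on an open set, and hence along the whole interval. We conclude that

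$${\rm Im}\,\epsilon_n=\frac{1+o(1)}{2T_n}\ln(1+\Xi).\tag{24}$$

*The splitting.* Let $j=0$. For small $\hbar$ all levels of (1) lie above $\hbar/2$, where $\sigma_0>0$ by (17) and (19). Condition (15) becomes

$${\rm Re}\,N=m+\tfrac12\mp\frac1{2\pi}\arctan\sigma_0,\qquad m=0,1,\dots$$

Each of these equations has a solution by continuity. It has only one, because ${\rm Re}\,N$ increases and even and odd levels alternate. The $n$th doublet $E_n^\pm$ therefore has $m=n$.

By (22), $E_n^\pm-E^*=O(\hbar T_n^{-1}\arctan\sigma_0(E_n^\pm))$. This is exponentially small away from the top and $o(\hbar)$ near it, so $\sigma_0(E_n^\pm)=[1+o(1)]\sqrt\Xi$. The level shift $\delta\epsilon_n=(E_n^--E_n^+)/2\hbar$ is then

$$\delta\epsilon_n=\frac{1+o(1)}{T_n}\arctan\sqrt\Xi .\tag{25}$$

The function $\arccos e^{-x}$ is increasing and concave and vanishes at $0$, so it does not amplify relative errors. Eliminating $\Xi$ we obtain, uniformly for all levels with $E_n\le\frac12+\gamma$,

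$$\boxed{\;T_n\,\delta\epsilon_n=[1+o(1)]\arccos\exp(-T_n\,{\rm Im}\,\epsilon_n).\;}\tag{26}$$

For $\Delta\gg\hbar$ this reduces to ${\rm Im}\,\epsilon_n\simeq\frac12T(\delta\epsilon_n)^2$. Ref. [2] finds $T(\delta\epsilon_n)^2$ from a bounce in a distorted potential. For the imaginary part on the cut the factor $\frac12$ is needed, as the comparison after (31) confirms. At the sphaleron energy $T_n\delta\epsilon_n\to\pi/4$ and $T_n{\rm Im}\,\epsilon_n\to\frac12\ln2$, so the quadratic relation fails there with either coefficient.

## 6. Large orders of perturbation theory and conclusions

We now show that, for each $j$, as $k\to\infty$ and **uniformly for all $n\ge0$**,

$$\boxed{\;a_k(n)=-[1+o(1)]\,\frac{G(\nu)\,\nu^k}{4\pi^2}\int_0^1\ln\!\Big(1+e^{-2\nu W(E)/I(E)}\Big)\frac{dE}{I(E)^{k+1}},\;}\tag{27}$$

where $G(\nu)=2\pi\nu^{2\nu}e^{-2\nu}/[n!\,\Gamma(n+1+j)]$.

With $\hbar=I(E)/\nu$, let $d\mu=(4\pi^2)^{-1}G(\nu)\ln(1+e^{-2W/\hbar})\,dE/I$ on $0<E<1$, and put $M_k=\int\hbar^{-k}d\mu$. We have to prove that $a_k/M_k\to-1$. We split both this integral and (9) at

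$$\hbar_1=\min\{k^{-1/2},\ (1+k^{-1/2})I_s/\nu\}.$$

Both measures are positive, and $|a_1|$ and $M_1$ are $O(\nu^2)$. Hence

$$\int_{\hbar>\hbar_1}\hbar^{-k}(dm_n+d\mu)\le C\nu^2\hbar_1^{1-k}.\tag{28}$$

If $\hbar_1=k^{-1/2}$, then $\nu\le C\sqrt k$, and the interval $1/k\le\hbar\le2/k$ gives $M_k\ge c\,(k/2)^ke^{-8k/3}$. Otherwise (28) is at most $C\nu^{k+1}I_s^{-k}e^{-\sqrt k}$, whereas the interval $0\le E-\frac12\le k^{-2}$ gives $M_k\ge c\,\nu^{k+1}I_s^{-k}k^{-4}$. In both cases (28) is $o(M_k)$ uniformly in $n$.

For $\hbar\le\hbar_1$ we have $\hbar\to0$ and $E_n\le\frac12+O(k^{-1/2})$, so (24) applies uniformly. Moreover $\ln(1+\Xi)=[1+o(1)]\,G\ln(1+e^{-2W/\hbar})$, since $G\to1$ for large $\nu$ and $e^{-2W/\hbar}\to0$ for bounded $\nu$. As $d\hbar/\hbar=T\,dE/(2\pi I)$, we obtain

$$dm_n=[1+o(1)]\,(T/T_n)\,d\mu .$$

The factor $T/T_n$ differs from 1 only for $|\Delta|<\hbar$, which in this range requires $\nu\ge c\sqrt k$. By (5) it is $1+o(1)$ outside the window $|\Delta|<1/(\nu\ln\nu)$. Inside the window $\int(1+T/T_n)\,dE=O(1/(\nu\ln\nu))$. On the adjacent interval $1/(\nu\ln\nu)<\Delta<1/\nu$ the logarithm in $d\mu$ has the same order as in the window, and $I^{-k-1}$ is larger. The window therefore contributes $O(M_k/\ln\nu)$ to either integral. This proves (27).

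We now evaluate (27) according to the energy which dominates it.

*Intermediate energies.* Let $\nu/k$ be bounded. Put $\Phi=-2\nu W/I-k\ln I$. By (3),

$$\frac{d\Phi}{d\ln I}=\frac{4\nu}{3p}-k .$$

Since $p=II'$ increases, $\Phi$ is concave in $\ln I$ below the top. Its maximum lies at the energy given by

$$I(E)\,T(E)=\frac{8\pi\nu}{3k},\tag{29}$$

which stays away from $\frac12$. There the second derivative is $-kp'/I'^2$, of exact order $k$, and the third is $O(k)$ in a fixed neighbourhood in $\ln I$. Concavity controls the tails, and the part $E>\frac12$ of the integral is $O(\nu e^{\Phi(1/2)})$, which is exponentially smaller. Laplace's method therefore applies uniformly and gives

$$a_k(n)=-[1+o(1)]\,\frac{G(\nu)}{4\pi^2}\sqrt{\frac{2\pi}{k\,(II')'}}\,\Big(\frac\nu I\Big)^ke^{-2\nu W/I}\tag{30}$$

at the energy (29). As $\nu/k$ runs from $0$ to $\infty$ this energy runs from the vacuum to the sphaleron. Each nonvacuum instanton thus governs one direction in the table of coefficients $a_k(n)$.

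*Low energies.* Let $\nu=O(\sqrt k)$. The integral is concentrated at $\hbar\simeq8/(3k)$, where $dE/I\simeq2\,d\hbar/\hbar$ and, by (4),

$$\Xi=\frac{2\pi(16/\hbar)^{2\nu}}{n!\,\Gamma(n+1+j)}\exp\Big[-\frac8{3\hbar}-\frac{17}8\nu^2\hbar+O(\nu^3\hbar^2)\Big].$$

Hence

$$a_k(n)=-[1+o(1)]\,\frac{6^{2\nu}}{\pi\,n!\,\Gamma(n+1+j)}\Big(\frac38\Big)^k\Gamma(k+2\nu)\;e^{-17\nu^2/(3k)}.\tag{31}$$

For fixed $n$ the last factor tends to 1. We then recover the Bender–Wu formula [3] for $j=\mp\frac12$, and the known value $-\frac6\pi(\frac38)^kk!$ for the ground state of the double well [5]. The last factor shows that the fixed-level formulas remain valid for $n=o(\sqrt k)$ and fail when $n$ is of order $\sqrt k$.

*High energies.* Put $\Lambda=4\pi^2\nu/k$, suppose $\Lambda\ge\ln k-C$, and substitute $\Delta=8y/(3k)$. Then (27) becomes

$$a_k(n)=-[1+o(1)]\frac{(\nu/I_s)^k}{\sqrt2\,\pi k}\,J,\qquad J=\int\ln\big(1+e^{-2\nu W/I}\big)\Big(\frac{I_s}I\Big)^{k+1}dy .\tag{32}$$

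For bounded $y$, (2) and (5) give

$$2\nu W/I=\Lambda y\,[1+O(k^{-1}\ln k)],\qquad (I_s/I)^{k+1}=[1+o(1)](12ek/|y|)^y .$$

The following bounds justify passing to the limit.

- For $0<\Delta\le\frac14$ we have $2\nu W/I\ge\Lambda y$, so the integrand is at most $C\exp\{y[\ln(k/y)+C-\Lambda]\}$.
- For $\Delta>\frac14$ the function $e^{-2\nu W/I}I^{-k-1}$ increases with $E$, so this range contributes $O(ke^{-c\Lambda k})$.
- For $-\sqrt k\le y<0$ the integrand is at most $C(1+\Lambda|y|)k^{-c|y|}$.
- The range $y<-\sqrt k$ contributes $O(\Lambda k^2e^{-c\sqrt k})$.

Suppose first that $X=12k\,e^{-4\pi^2\nu/k}$ stays in a compact subset of $(0,\infty)$. The range $y<0$ contributes $O(1/\ln k)$, and dominated convergence gives the crossover formula

$$a_k(n)=-[1+o(1)]\,\frac{(\nu/I_s)^k}{\sqrt2\,\pi k}\int_0^\infty\Big(\frac{eX}y\Big)^ydy .\tag{33}$$

Suppose next that $s=k\ln k/(4\pi^2\nu)\le s_0<1$. We set $u=y\ln k$. Then $s$ times the integrand is dominated by $C(1+|u|)e^{-c|u|}$, with constants depending on $s_0$. Therefore

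$$sJ\ln k=\int_{-\infty}^\infty s\ln(1+e^{-u/s})\,e^u\,du+o(1)=\frac{\pi s}{\sin\pi s}+o(1),$$

and, uniformly in $0<s\le s_0$,

$$a_k(n)=-[1+o(1)]\,\frac1{\sqrt2\,k\ln k\,\sin\pi s}\Big(\frac{3\pi\nu}{2\sqrt2}\Big)^k .\tag{34}$$

Here the factorial growth has disappeared, and the rate is set by the action of the orbit at the sphaleron energy. The factor $1/\sin\pi s$ has the form found by Affleck [17] for thermal decay above the crossover temperature, with $s$ in the role of the inverse temperature.

The vacuum instanton alone thus describes the large orders only for $n\ll\sqrt k$. Nonvacuum instantons take over for higher levels and give way to the sphaleron at $n=(k/4\pi^2)[\ln k+O(1)]$. Eq. (27) covers all these ranges and those between them. We have obtained the leading term only, without a rate for the error. Our proof of (9) is specific to quartic potentials, and the corresponding result for the sine–Gordon potential is not established here.

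## References

1. E.B. Bogomolny and V.A. Fateyev, Phys. Lett. B71 (1977) 93.
2. J.-Q. Liang and H.J.W. Müller-Kirsten, *Nonvacuum pseudoparticles, quantum tunneling and metastability*, arXiv preprint (May 1995).
3. C.M. Bender and T.T. Wu, Phys. Rev. D7 (1973) 1620.
4. E. Harrell and B. Simon, Duke Math. J. 47 (1980) 845.
5. J. Zinn-Justin and U.D. Jentschura, Ann. Phys. 313 (2004) 197 and 269; U.D. Jentschura, A. Surzhykov and J. Zinn-Justin, arXiv:1001.3910.
6. E. Delabaere, H. Dillinger and F. Pham, J. Math. Phys. 38 (1997) 6126.
7. A. Dersy and M.D. Schwartz, arXiv:2604.14279 and arXiv:2606.05282; A. Behtash and S. Kamata, arXiv:2610.20006.
8. J.N.L. Connor, Chem. Phys. Lett. 4 (1969) 419; Y. Colin de Verdière and B. Parisse, Commun. Math. Phys. 205 (1999) 459.
9. V.A. Rubakov and O.Yu. Shvedov, Nucl. Phys. B434 (1995) 245.
10. S.D. Hampton, K. Lee and S. Lee, arXiv:2606.13778.
11. R. Seznec and J. Zinn-Justin, J. Math. Phys. 20 (1979) 1398; V. Buslaev and V. Grecchi, J. Phys. A26 (1993) 5541.
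12. B. Simon, Ann. Phys. 58 (1970) 76; S. Graffi, V. Grecchi and B. Simon, Phys. Lett. B32 (1970) 631.
13. J.J. Loeffel, A. Martin, B. Simon and A.S. Wightman, Phys. Lett. B30 (1969) 656. For the cubic oscillator see V. Grecchi and A. Martinez, arXiv:1201.2797.
14. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
15. Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975); A. Voros, Ann. Inst. H. Poincaré A39 (1983) 211.
16. F.W.J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6, Theorem 11.1.
17. I. Affleck, Phys. Rev. Lett. 46 (1981) 388.
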